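\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cay}{\operatorname{cay}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\bs}{\backslash}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\setcounter{tocdepth}{1}

\title[A short proof of the local-global principle]{A short proof of the local-global principle for representations of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ellenberg and Venkatesh on representations of quadratic forms by a definite form in codimension $\geq 7$. It uses neither measure classification nor linearization. Apart from the classical arithmetic of quadratic forms, the main input is a standard estimate for matrix coefficients, which we prove in an appendix.
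\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General comments.}
An integer-valued quadratic form $Q$ on $\Z^n$ \emph{represents} a form $Q'$ on $\Z^m$ when $Q'=Q\circ\iota$ for some injective linear map $\iota:\Z^m\to\Z^n$. For this to happen, such a map must exist over $\R$ and over every $\Z_\ell$. When it does, $Q'$ is called \emph{everywhere locally representable} by $Q$.

If $Q$ is definite, the local conditions only yield a representation by some form in the genus of $Q$. That form may have short vectors which $Q$ lacks, so one also asks that the \emph{minimum} of $Q'$, its least value on a nonzero vector, be large. Hsia, Kitaoka and Kneser \cite{HKK} showed that this is enough for $n\geq 2m+3$. Ellenberg and Venkatesh \cite{EV} reached bounded codimension, using the classification of measures invariant under $p$-adic unipotent groups \cite{Ratner,MT}. The purpose of this paper is to show that their theorem has a direct proof a few pages long.

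\subsection{Statement of theorem.}
Write $B(u,v)=Q(u+v)-Q(u)-Q(v)$. The \emph{discriminant} of $Q$ is the determinant of the Gram matrix of $B$ in a basis of $\Z^n$, and similarly for $Q'$.

\begin{thm}[Ellenberg--Venkatesh]\label{thm:main}
For each positive definite quadratic form $Q$ on $\Z^n$ there is a constant $c(Q)$ with the following property. Let $Q'$ be a form on $\Z^m$, with $m\leq n-7$, which has squarefree discriminant and minimum at least $c(Q)$. If $Q'$ is everywhere locally representable by $Q$, then $Q$ represents $Q'$.
\end{thm}

As in \cite{EV}, the constant is not effective. The proof occupies Section \ref{sec:proof} and the Appendix, and does not rely on the rest of this introduction.

\subsection{The role of the stabilizer.}
Fix an auxiliary prime $p$. Strong approximation provides a representation of $Q'$ over $\Z[1/p]$, and the task is to remove the denominators. The $p$-adic isometries fixing this representation pointwise form a large noncompact group, which we may use to move the ambient lattice at $p$. The lattices so obtained are parametrized by a compact orbit of a group $H$ on a compact space $X=\Gamma\bs G$. Here $G$ and $H$ are, up to finite index, the orthogonal groups of $\Q_p^n$ and of a subspace $T$ of dimension $n-m$. If the orbit meets a certain fixed open set, then $Q$ represents $Q'$. This reformulation is the one used in \cite{EV}.

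\subsection{Idea of the proof.}
A sequence of counterexamples gives compact orbits $Y_i$ which all miss that open set. Let $Y\neq X$ be the support of a limit of their invariant measures. We never determine this limit measure, and we never prove that $Y$ is an orbit. We only ask which elements of $G$ preserve the \emph{set} $Y$.

Uniform mixing gives points $y_i\in Y_i$, converging to some $x\in Y$, whose expanding pieces of $H$-orbit come close to every point of $Y$. Write the displacement from $x$ to $y_i$ as a product of three small elements: one that preserves $Y$, one that commutes with $H$, and a transverse one. If the transverse factor were nontrivial for infinitely many $i$, we could magnify it with $H$ and obtain a new symmetry of $Y$. So it is eventually trivial.

This triviality says that the orthogonal complements of our representations, after adjustment by $\Gamma$, lie in one proper subspace $U$ of $\Q_p^n$. These complements are rational, so they lie in $U\cap\Q^n$. A rational vector orthogonal to $U\cap\Q^n$ then belongs to the span of every one of the representations, and this bounds their minima.

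\subsection{Connection to existing work.}
The dynamical part of \cite{EV} has four components: measure classification, the ergodicity of limit measures for groups with property (T) \cite{GW}, a $p$-adic version of linearization \cite{DM2}, and a theorem on the generation of spin groups by stabilizers. Einsiedler \cite{Ein} and Einsiedler, Margulis and Venkatesh \cite[\S2]{EMV} gave short proofs of measure classification for real semisimple groups. A $p$-adic version of those proofs would replace the first component and leave the other three. We use none of the four.

Stronger theorems are known. The published version of \cite{EV} reaches codimension $5$, and Schulze-Pillot \cite{SP} weakened the hypothesis on the discriminant. Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite{ELMW} proved an effective theorem for primitive representations in codimension $\geq3$. Their proof uses property $(\tau)$, Prasad's volume formula, an effective closing lemma and an effective generation theorem. For binary forms in codimension $2$, see Kim, Wieser and Yang \cite{KWY}.

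Several of our steps are borrowed. The passage through $\Z[1/p]$ comes from \cite{HKK,EV}. Extracting extra invariance from the divergence of nearby orbits is the method of Margulis \cite{Mar} and Dani--Margulis \cite{DM1} for closed sets, and of Ratner \cite{RatActa} for measures. We follow \cite{Ein} in taking the displacement in an $H$-invariant complement. We follow \cite{EMV}, the closest precedent for our argument, in using a spectral gap to find points that are uniformly generic. That paper also reports an unpublished topological argument of Margulis for $\SO(2,1)\subset\SL_3(\R)$, based on the mixing of a torus. The Appendix is Howe's argument for decay of matrix coefficients; see \cite[Ch.~V]{HT} and \cite{Oh}.

What appears to be new is the combination of two shortcuts. First, because we seek invariance of a support, only one of the two nearby points has to be generic. The other can be slid freely inside $Y$, and no ergodic theorem is needed. Second, we compare every $y_i$ with a single limit point. The argument then ends in an inclusion of linear subspaces, from which rationality follows at once. This takes the place of linearization, of a closing lemma, and of any study of intermediate subgroups.

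\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Section \ref{sec:background} collects the classical facts we need. Section \ref{sec:prop} states the dynamical result, Proposition \ref{prop:main}, and Section \ref{sec:implies} deduces the theorem from it. The proposition is proved in Sections \ref{sec:generic} and \ref{sec:conclusion}.

\subsection{Quadratic spaces and lattices.}\label{sec:background}
Let $J$ be a nondegenerate quadratic space over $\Q_\ell$. We write $\Or'(J)$ for the kernel of the spinor norm on $\SO(J)$; it is open and of finite index in $\Or(J)$. If $J=J_1\perp J_2$, we identify $\Or'(J_1)$ with the subgroup of $\Or'(J)$ fixing $J_2$ pointwise. A \emph{hyperbolic pair} is a pair $e,f$ with $Q(e)=Q(f)=0$ and $B(e,f)=1$.

The Lie algebra $\so(J)$ is identified with $\bigwedge^2J$ by
\[
(u\wedge v)(\xi)=B(v,\xi)u-B(u,\xi)v .
\]
Conjugation by $g\in\Or(J)$ takes $u\wedge v$ to $gu\wedge gv$. The Cayley map
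\[
\cay(\rho)=(1+\rho/2)(1-\rho/2)^{-1}\in\SO(J)
\]
is analytic on the open set of $\rho\in\so(J)$ for which $1-\rho/2$ is invertible. It commutes with conjugation, and its derivative at $0$ is the identity. If $Q(u)=B(u,v)=0$, then $(u\wedge v)^3=0$, and $E(u,v):=\cay(u\wedge v)$ is the \emph{Eichler transformation}
\begin{equation}\label{eq:eichler}
E(u,v)\xi=\xi+B(v,\xi)u-B(u,\xi)v-Q(v)B(u,\xi)u .
\end{equation}
It lies in $\Or'(J)$ and satisfies
\begin{equation}\label{eq:rules}
E(u,v)E(u,v')=E(u,v+v'),\qquad E(u,\lambda v)=E(\lambda u,v).
\end{equation}

\begin{lemma}\label{lem:local}
Let $J$ be a nondegenerate quadratic space over $\Q_\ell$.
\begin{enumerate}
\item[(a)] An isometry between nondegenerate subspaces of $J$ of codimension $\geq3$ extends to an element of $\Or'(J)$.
\item[(b)] If $\dim J\geq5$, then $J$ is spanned by isotropic vectors, and $\Or'(J)$ is transitive on the nonzero ones. If $\dim J\geq7$, then $J$ contains two orthogonal hyperbolic planes.
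\item[(c)] If $\dim J\geq3$ and $e,f\in J$ is a hyperbolic pair, then $\Or'(J)$ is generated by the $E(e,v)$ and $E(f,v)$ with $v\perp e,f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), extend the isometry by Witt's theorem. Then correct its determinant and spinor norm on the orthogonal complement; this is possible because the spinor norm is onto in dimension $\geq3$ \cite[91:6]{OM}.

For (b), every space of dimension $\geq5$ is isotropic \cite[\S63]{OM}, so it splits off a hyperbolic pair $e,f$. Doing this twice gives the last claim. The isotropic vectors $e$ and $E(e,v)f=f-v-Q(v)e$, for $v\perp e,f$, span $J$. Transitivity follows from (a), since every nonzero isotropic vector belongs to a hyperbolic pair.

Part (c) is a classical theorem of Eichler; see \cite[Kap.~I]{Eichler} or \cite[Ch.~6]{HO}.
\end{proof}

For a rational quadratic space $V$ and a lattice $L$ in it, we write $V_\ell$ and $L_\ell$ for the completions at $\ell$. We use three global theorems: the Hasse--Minkowski theorem for representations of spaces \cite[66:3]{OM}, the finiteness of the number of classes in a genus \cite[103:4]{OM}, and strong approximation \cite[104:4]{OM}. The last takes the following form.

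\begin{quote}
Suppose $V$ is nondegenerate, $\dim V\geq3$, and $V_p$ is isotropic. For each prime $\ell\neq p$ let $\Omega_\ell\subset\Or'(V_\ell)$ be open and nonempty. Suppose that $\Omega_\ell$ contains the stabilizer of $L_\ell$ in $\Or'(V_\ell)$ for almost all $\ell$. Then some element of $\SO(V)$ lies in every $\Omega_\ell$.
\end{quote}

\subsection{The main proposition.}\label{sec:prop}
Let $V_p=T\perp W$ be a nondegenerate quadratic space over $\Q_p$. Assume that $\dim T\geq5$ and that $T$ contains two orthogonal hyperbolic planes. Put
\[
G=\Or'(V_p),\qquad H=\Or'(T),\qquad X=\Gamma\bs G,
\]
where $\Gamma$ is a discrete cocompact subgroup of $G$. The group $G$ acts on $X$ from the right.

\begin{prop}\label{prop:main}
Let $Y_i=\Gamma\bs\Gamma g_iH$, for $i\geq1$, be compact orbits whose union is not dense in $X$. After passing to a subsequence, there are a proper subspace $U\subset V_p$ and a convergent sequence of elements $g_i'\in\Gamma g_iH$ such that $g_i'T\subset U$ for all $i$.
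\end{prop}

\subsection{Proposition \ref{prop:main} implies Theorem \ref{thm:main}.}\label{sec:implies}
Let $L=\Z^n$ and $V=\Q^n$, both carrying the form $Q$. Fix an odd prime $p$; for instance $p=3$.

\begin{lemma}\label{lem:Sint}
Let $M$ be a quadratic lattice of rank $1\leq m\leq n-7$ which is everywhere locally representable by $L$. Then $M$ embeds isometrically in $L[1/p]$.
\end{lemma}

\begin{proof}
By Hasse--Minkowski we may assume $M\subset V$. For $\ell\neq p$, the set $\Omega_\ell=\{\phi\in\Or'(V_\ell):\phi M\subset L_\ell\}$ is open, and it is nonempty by Lemma \ref{lem:local}(a). It contains the stabilizer of $L_\ell$ whenever $M\subset L_\ell$, which holds for almost all $\ell$. As $V_p$ is isotropic, strong approximation gives $\phi\in\SO(V)$ with $\phi M\subset L_\ell$ for all $\ell\neq p$.
\end{proof}

Let $G=\Or'(V_p)$ and $\Gamma=G\cap\Or(L[1/p])$. Since $Q$ is definite, each lattice $p^{-r}L$ has finitely many vectors of any given length. Therefore
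\begin{equation}\label{eq:finite}
\text{a bounded subset of $V_p$ has finitely many vectors of $L[1/p]$ of each length.}
\end{equation}
In particular $\Gamma$ is discrete.

For $g\in\Or(V_p)$ put $L^g=L[1/p]\cap gL_p$. This lattice has completion $gL_p$ at $p$ and agrees with $L$ at all other primes, so it belongs to the genus of $L$. An isometry between two such lattices preserves $L[1/p]$. The finiteness of the class number thus shows that $\Or(L[1/p])\bs\Or(V_p)/\Or(L_p)$ is finite. Since $G$ is open of finite index in $\Or(V_p)$, the group $\Gamma$ is cocompact in $G$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the theorem fails. Then there are lattices $M_i$ of a fixed rank $1\leq m\leq n-7$, with squarefree discriminants and minima tending to infinity, which $L$ represents everywhere locally but does not represent. By Lemma \ref{lem:Sint} we may take $M_i\subset L[1/p]$.

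Over $\Z_p$ each $M_i$ is diagonalizable, with coefficients of valuation $0$ or $1$. So the completions $\Z_pM_i$ fall into finitely many isometry classes. Passing to a subsequence, we may assume that they are all isometric to one submodule $M_*\subset L_p$. Put $W=\Q_pM_*$, $T=W^\perp$ and $H=\Or'(T)$. By Lemma \ref{lem:local}(b) we are in the setting of Section \ref{sec:prop}. By Lemma \ref{lem:local}(a) there are $g_i\in G$ with $g_iM_*=\Z_pM_i$.

If $g=\gamma g_ih$ with $\gamma\in\Gamma$ and $h\in H$, then $gM_*=\Z_p\gamma M_i$. Hence
\begin{equation}\label{eq:dictionary}
\gamma M_i\subset L^g,\qquad\text{and $gT$ is the orthogonal complement of $\gamma M_i$ in $V_p$.}
\end{equation}

The orbit $Y_i=\Gamma\bs\Gamma g_iH$ is closed, and so compact. Indeed, suppose $\gamma_jg_ih_j\to g$ as $j\to\infty$. Then $\gamma_jv\to gg_i^{-1}v$ for each $v\in M_i$. By \eqref{eq:finite}, applied to a basis of $M_i$, the maps $\gamma_j$ and $gg_i^{-1}$ agree on $M_i$ for large $j$. Then $(\gamma_jg_i)^{-1}g$ fixes $W$ pointwise, and so lies in $H$.

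Since $L$ does not represent $M_i$, \eqref{eq:dictionary} shows that $\Gamma g_iH$ misses the open subgroup $\{g\in G:gL_p=L_p\}$. So the union of the $Y_i$ is not dense, and Proposition \ref{prop:main} applies. Along a subsequence, it gives a proper subspace $U\subset V_p$ and elements $g_i'=\gamma_ig_ih_i$ converging to some $g\in G$, with $g_i'T\subset U$. We may assume that $g_i'L_p=gL_p$ for all $i$. By \eqref{eq:dictionary}, the lattice $N_i=\gamma_iM_i$ lies in $L^g$, and its orthogonal complement in $V$ lies in $U\cap V$.

Now $U\cap V$ is a proper $\Q$-subspace of $V$, because $V$ spans $V_p$. Choose a nonzero $v\in L^g$ orthogonal to it. Then $v\in\Q N_i$ for every $i$. The lattice $N_i+\Z v\subset L^g$ is integral and contains $N_i$ with finite index. The square of this index divides $\disc N_i$, which is squarefree, so $v\in N_i$. Thus every $M_i$ in the subsequence has minimum at most $Q(v)$, a contradiction.
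\end{proof}

\subsection{Choice of generic points.}\label{sec:generic}
We return to the setting of Section \ref{sec:prop}. Let $e,f$ and $e',f'$ be mutually orthogonal hyperbolic pairs in $T$. Define $a$ by
\[
ae=p^2e,\qquad af=p^{-2}f,\qquad av=v\quad(v\perp e,f).
\]
Its spinor norm is the class of $p^2$, so $a\in H$. The following standard estimate is proved in the Appendix.

\begin{lemma}\label{lem:decay}
For each compact open subgroup $K\subset H$ there is a constant $C_K$ with the following property. If $\pi$ is a unitary representation of $H$ without nonzero invariant vectors, and $\phi,\psi$ are $K$-fixed vectors, then
\[
|\langle\pi(a^t)\phi,\psi\rangle|\leq C_K\,p^{-t/4}\,\|\phi\|\,\|\psi\|\qquad(t\geq0).
\]
\end{lemma}

\begin{lemma}\label{lem:generic}
Let $Y_i$ be compact $H$-orbits in $X$. After passing to a subsequence, there are a closed $H$-invariant set $Y\subset\overline{\bigcup_iY_i}$ and points $y_i\in Y_i$, converging to a point of $Y$, with the following property:
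\begin{enumerate}
\item[$(*)$] if $A\subset H$ is open and nonempty, and $\Omega\subset X$ is open and meets $Y$, then $y_iAa^t$ meets $\Omega$ whenever $i$ and $t$ are both sufficiently large.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $Y_i$ is the quotient of $H$ by a discrete cocompact subgroup, so it carries an $H$-invariant probability measure $\mu_i$. Pass to a subsequence on which $\mu_i\to\mu$ weakly, and let $Y$ be the support of $\mu$. This set is closed and $H$-invariant, and it lies in the closure of $\bigcup_iY_i$.

It suffices to prove $(*)$ for compact open $A$ and $\Omega$. Fix such a pair, and put
\[
Z_t=\{y\in X:yAa^t\cap\Omega=\emptyset\}.
\]
Choose $k\in A$ and a compact open subgroup $K\subset H$ with $kK\subset A$ and $\Omega K=\Omega$. The closed set $F=\{y\in X:yKa^t\cap\Omega=\emptyset\}$ is $K$-invariant and contains $Z_tk$.

Since $H$ is transitive on $Y_i$, the functions of mean zero in $L^2(\mu_i)$ form a representation without nonzero invariant vectors. Apply Lemma \ref{lem:decay} to $\phi=1_\Omega-\mu_i(\Omega)$ and $\psi=1_F-\mu_i(F)$. As $Fa^t$ misses $\Omega$, we get
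\[
\mu_i(\Omega)\mu_i(F)\leq C_K\,p^{-t/4}\sqrt{\mu_i(\Omega)\mu_i(F)},
\qquad\text{whence}\qquad
\mu_i(\Omega)\mu_i(Z_t)\leq C_K^2\,p^{-t/2}.
\]
The right side is summable in $t$, and $\mu_i(\Omega)\to\mu(\Omega)>0$. So we can make $\limsup_i\mu_i\bigl(\bigcup_{t\geq\tau}Z_t\bigr)$ as small as we wish by taking $\tau$ large.

There are countably many pairs $(A,\Omega)$ to consider. For the $j$th pair, $j\geq1$, choose $\tau_j$ so that the corresponding union $Z^{(j)}=\bigcup_{t\geq\tau_j}Z_t$ has $\limsup_i\mu_i(Z^{(j)})\leq2^{-j-1}$. Fix a metric on $X$. For each $r$, the $\mu_i$-measure of the open $1/r$-neighbourhood of $Y$ tends to $1$. So for all large $i$ there is a point of $Y_i$ in this neighbourhood and outside $Z^{(1)}\cup\dots\cup Z^{(r)}$.

Choose such a point for $r=1,2,\dots$, with increasing indices $i$, and pass to a convergent subsequence. The limit lies in $Y$. Each $Z^{(j)}$ contains only finitely many of the chosen points, which gives $(*)$.
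\end{proof}

\subsection{Extra invariance; conclusion of the proof of Proposition \ref{prop:main}.}\label{sec:conclusion}
Take $Y$ and $y_i$ as in Lemma \ref{lem:generic}, and write $\lim y_i=x=\Gamma g\in Y$. By hypothesis $Y\neq X$. Define
\[
W_0=\{w\in W:\ YE(u,w)\subset Y\text{ for every isotropic }u\in T\}.
\]
By \eqref{eq:rules}, this is a linear subspace of $W$.

We have $W_0\neq W$. Otherwise, splitting $v$ into its components in $T$ and $W$, we would find that $Y$ is stable under $E(e,v)$ and $E(f,v)$ for all $v\perp e,f$. By Lemma \ref{lem:local}(c) it would be $G$-invariant, and so equal to $X$. Choose any linear complement $W_1$ of $W_0$ in $W$.

\medskip
\emph{Step 1: factoring the displacement.}
Let $u_1,\dots,u_d$ be a basis of $T$ consisting of isotropic vectors. Consider the map
\[
(h,\omega_1,\dots,\omega_d,\rho,c)\longmapsto h\,E(u_1,\omega_1)\cdots E(u_d,\omega_d)\,\cay(\rho)\,c ,
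\]
defined near $(1,0,0,1)$ in $H\times W_0^d\times(T\wedge W_1)\times\Or'(W)$. Its derivative at that point is an isomorphism, because
\[
\so(V_p)=\so(T)\oplus(T\wedge W_0)\oplus(T\wedge W_1)\oplus\so(W).
\]
By the inverse function theorem, it gives coordinates on $G$ near the identity. So for large $i$ we can write $y_i=\Gamma g_i'$, where
\begin{equation}\label{eq:factor}
g_i'=g\,s_i\,\cay(\rho_i)\,c_i,\qquad s_i\to1,\quad\rho_i\to0,\quad c_i\to1 .
\end{equation}
Here $\rho_i\in T\wedge W_1$ and $c_i\in\Or'(W)$, while $s_i$ is the product of an element of $H$ and Eichler transformations $E(u_j,\omega_j)$ with $\omega_j\in W_0$. We have $Ys_i\subset Y$ by the definition of $W_0$, and $s_i$ preserves $T\oplus W_0$ by \eqref{eq:eichler}. Note also that $g_i'\in\Gamma g_iH$ and $g_i'\to g$.

If $\rho_i=0$, then $g_i'T=gs_iT$ lies in the proper subspace $U=g(T\oplus W_0)$. The proposition therefore follows if $\rho_i=0$ for infinitely many $i$. We assume that $\rho_i\neq0$ for all large $i$, and derive a contradiction.

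\medskip
\emph{Step 2: magnifying $\rho_i$.}
Choose integers $t_i\to\infty$ such that $p^{-2t_i}\rho_i$ stays bounded and bounded away from $0$. Let $w_1,\dots,w_r$ be a basis of $W_1$. After passing to a subsequence, which preserves $(*)$, we have
\[
\rho_i=p^{2t_i}\sum_jv_{ij}\wedge w_j,\qquad v_{ij}\to v_j\in T\quad(i\to\infty),
\]
where the $v_j$ are not all zero. By Lemma \ref{lem:local}(b) the orbit $Hf$ spans $T$. So we can fix $k\in H$ for which
\[
w:=\sum_jB(v_j,kf)\,w_j
\]
is a nonzero element of $W_1$.

As $t\to\infty$, the operators $p^{2t}a^{-t}$ on $T$ converge to $v\mapsto B(v,f)e$. Consequently, whenever $k_i\to k$ in $H$, the elements $h_i=k_ia^{t_i}$ satisfy
\begin{equation}\label{eq:limit}
h_i^{-1}\rho_ih_i=\sum_j\bigl(p^{2t_i}a^{-t_i}k_i^{-1}v_{ij}\bigr)\wedge w_j\longrightarrow e\wedge w .
\end{equation}

\medskip
\emph{Step 3: a new symmetry of $Y$.}
Let $z\in Y$ be arbitrary. Apply $(*)$ to shrinking neighbourhoods of $k$ and of $z$. Along a subsequence, we obtain $k_i\to k$ such that $y_ih_i\to z$, where $h_i=k_ia^{t_i}$. Since $c_i$ commutes with $H$, \eqref{eq:factor} gives
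\[
y_ih_i=(xs_ih_i)\cdot\cay(h_i^{-1}\rho_ih_i)\,c_i .
\]
The point $xs_ih_i$ lies in $Y$. By \eqref{eq:limit}, the group element applied to it converges to $E(e,w)$. As $Y$ is closed, it contains $zE(e,w)^{-1}=zE(-e,w)$.

The vector $w$ does not depend on $z$, so $YE(-e,w)\subset Y$. Now conjugate by $H$, which preserves $Y$, fixes $w$, and is transitive on the nonzero isotropic vectors of $T$. We obtain $YE(u,w)\subset Y$ for every isotropic $u\in T$; that is, $w\in W_0$. This is impossible, since $w$ is a nonzero element of $W_1$. Proposition \ref{prop:main} is proved. \qed

\section{Extensions and problems}

\begin{enumerate}
\item \emph{Codimension $6$.} The same proof gives Theorem \ref{thm:main} for $m\leq n-6$, provided we choose $p\nmid2\disc Q$. Then $L_p$ is unimodular and $M_*$ is primitive in it, so the discriminants of $T\cap L_p$ and $M_*$ have the same valuation, which is at most $1$. Hence $T\cap L_p$ has a unimodular summand of rank at least $5$. Such a summand splits off two hyperbolic planes, as Section \ref{sec:prop} requires.

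\item \emph{Smaller codimension.} The second hyperbolic plane is used only in Lemma \ref{lem:decay}. That lemma is applied only to the spaces $L^2(\mu_i)$, where any uniform exponential rate would do. In codimension $5$ the group $H$ may have rank one, and one would need such a rate from property $(\tau)$. We have not pursued this, since it brings in automorphic forms.

\item \emph{Counting and effectivity.} Our argument concerns supports and uses compactness repeatedly. It gives neither an asymptotic formula for the number of representations nor a bound on $c(Q)$. Both are obtained in \cite{ELMW}. It would be interesting to know whether a bound on $c(Q)$ can be had by an argument as short as this one.
\end{enumerate}

\appendix
\section{Proof of Lemma \ref{lem:decay}}

Choose $b\in T$ orthogonal to $e,f,e',f'$ with $Q(b)\neq0$, and let $D$ be the span of $e,b,f$. For $\xi=\xi_1e+\xi_2b+\xi_3f$ put $\|\xi\|=\max_j|\xi_j|_p$. Implied constants depend only on $K$ and on the vectors just named.

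\subsection{The spectral measure.}
The transformations $E(e',v)$, for $v\in D$, form an abelian subgroup of $H$ isomorphic to $D$. Fix a nontrivial additive character $\chi$ of $\Q_p$. The spectral theorem gives a projection-valued measure $P$ on $D$ with
\[
\pi(E(e',v))=\int_D\chi(B(v,\xi))\,dP(\xi).
\]
For $h\in\Or'(D)$ we have $hE(e',v)h^{-1}=E(e',hv)$, and hence
\begin{equation}\label{eq:cov}
\pi(h)P(\Sigma)\pi(h)^{-1}=P(h\Sigma)\qquad(\Sigma\subset D\text{ Borel}).
\end{equation}

We claim that $P(\{0\})=0$. A vector $\eta$ in the range of this projection is fixed by every $E(e',\lambda b)$. These elements are the image of the upper unipotent subgroup under the standard homomorphism from $\SL_2(\Q_p)$ to $\Or'(\Q_pe'+\Q_pb+\Q_pf')$. In a unitary representation of $\SL_2(\Q_p)$, a vector fixed by that subgroup is fixed by the whole group \cite[\S1.4]{BHV}. So $\eta$ is fixed by the element $a'$ that multiplies $e'$ by $p^2$ and $f'$ by $p^{-2}$, and fixes their orthogonal complement.

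Let $u=E(e',v)$ or $u=E(f',v)$, with $v\in T$ orthogonal to $e',f'$. Then $a'^{\,j}ua'^{-j}\to1$ as $j\to+\infty$ or as $j\to-\infty$, respectively. Therefore
\[
\|\pi(u)\eta-\eta\|=\|\pi(a'^{\,j}ua'^{-j})\eta-\eta\|\longrightarrow0 .
\]
By Lemma \ref{lem:local}(c), $\eta$ is $H$-invariant, so $\eta=0$.

\subsection{Two thin cones.}
Put
\[
\Sigma_1=\{\xi\in D:|\xi_1|_p\leq p^{-t}\|\xi\|\},\qquad
\Sigma_3=\{\xi\in D:|\xi_3|_p\leq p^{-t}\|\xi\|\}.
\]
If $\xi\notin\Sigma_3$, then $\|a^t\xi\|\geq p^{2t}|\xi_3|_p>p^t\|\xi\|$, while the first coordinate of $a^t\xi$ has absolute value at most $\|\xi\|$. So $a^t$ maps $D\smallsetminus\Sigma_3$ into $\Sigma_1$. By \eqref{eq:cov}, the vector $\pi(a^t)(1-P(\Sigma_3))\phi$ lies in the range of $P(\Sigma_1)$. Thus
\begin{equation}\label{eq:cones}
|\langle\pi(a^t)\phi,\psi\rangle|\leq\|P(\Sigma_3)\phi\|\,\|\psi\|+\|\phi\|\,\|P(\Sigma_1)\psi\| .
\end{equation}

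Choose a ball $I\subset\Z_p$ around $0$ so small that, for $\lambda\in I$, the element $E(e,\lambda b)$ lies in $K$ and preserves $\|\cdot\|$. By \eqref{eq:cov}, these elements preserve the measure $\nu(\Sigma)=\|P(\Sigma)\psi\|^2$. This measure has total mass $\|\psi\|^2$ and no atom at $0$.

Let $\xi\neq0$. By \eqref{eq:eichler}, the first coordinate of $E(e,\lambda b)\xi$ is
\[
\xi_1+2Q(b)\xi_2\lambda-Q(b)\xi_3\lambda^2 ,
\]
a polynomial in $\lambda$ whose largest coefficient has absolute value $\gg\|\xi\|$. Suppose it has absolute value at most $p^{-t}\|\xi\|$ at three points of $I$ with mutual distances at least $\delta$. Lagrange interpolation then bounds all its coefficients by $\delta^{-2}p^{-t}\|\xi\|$, so $\delta\ll p^{-t/2}$. It follows that the set of $\lambda\in I$ with $E(e,\lambda b)\xi\in\Sigma_1$ is covered by two balls of radius $O(p^{-t/2})$.

Averaging over $\lambda\in I$ and using Fubini's theorem, we find
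\[
\|P(\Sigma_1)\psi\|^2=\nu(\Sigma_1)\ll p^{-t/2}\|\psi\|^2 .
\]
Exchanging $e$ and $f$ gives $\|P(\Sigma_3)\phi\|^2\ll p^{-t/2}\|\phi\|^2$. The lemma now follows from \eqref{eq:cones}. \qed

\end{document}
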